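# Well-posed constraint-preserving boundary conditions for the non-linear Z4 system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete set of ten boundary conditions, of second order in the metric, is given for the Z4 system in a family of gauges that contains the harmonic and the moving-puncture ones. The full non-linear initial-boundary value problem is proved to be well posed, locally in time, and to preserve both the energy and the momentum constraints. The characteristic speeds must satisfy a separation condition, and the normal shift an explicit bound. No symmetry or weak-field assumption is made. As an illustration, exact boundary data are obtained for Gowdy waves.

---

Boundary conditions for Einstein's equations should preserve the constraints and lead to a well-posed problem. Non-linear theorems are available in some formalisms, among them the Friedrich–Nagy one [1], the harmonic one [2,3] and a geodesic-frame one [4]. For the formalisms used with moving punctures the results are partial: linearized BSSN [5], or Z4c with frozen coefficients [6]. In the Z4 case [7], Bona and Bona-Casas used Gowdy waves to test numerically two energy-constraint preserving conditions, with harmonic slicing and zero shift [8]. They later added the momentum constraint [9].

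The closest result is due to Hilditch and Ruiz [10], who considered a variant of Z4c with the gauges used below. They proved well-posedness with frozen coefficients. For general gauges, they needed fifth-order conditions and a boundary that follows the normal observers. They obtained no estimate for their second-order conditions in those gauges, and left the non-linear case as an expectation. Recent work has dealt with the hyperbolicity of puncture-gauge CCZ4 [11] and with geometric boundary data in the linear regime [12].

In this paper we prove non-linear well-posedness and constraint preservation for Z4, Z4c and CCZ4, with second-order conditions on a boundary at fixed coordinates (the Theorem in section 5). To our knowledge, no such theorem was available for 1+log slicing with the Gamma-driver shift. There are two new ingredients. One is a condition on the connection, which controls the gauge modes whatever their speeds. The other is a first-order reduction that turns the second-order boundary conditions into algebraic ones.

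## 1. The Z4 system with a dynamical gauge

Let $\Omega\subset\mathbb R^3$ be a compact domain with smooth boundary. We write $X=(t,x^i)$ and $\Sigma=[0,T]\times\partial\Omega$. The future unit normal to the slices is $N=\alpha^{-1}(\partial_t-\beta^i\partial_i)$, and $n$ is the outward unit normal to $\partial\Omega$ within a slice. The field equations are

$$R_{\mu\nu}+\nabla_\mu Z_\nu+\nabla_\nu Z_\mu=J_{\mu\nu}{}^{\rho}\,Z_\rho ,\tag{1}$$

where $J$ is any smooth function of $(X,g,\partial g)$. The right-hand side allows for constraint damping. It also covers Z4c and CCZ4 [13], once the algebraic constraints on their conformal variables are imposed.

With $\Theta=-N^\mu Z_\mu$, we take the gauge conditions [10,14]

$$(\partial_t-\beta^j\partial_j)\,\alpha=-\alpha^2 f\,({\rm tr}K-2\Theta)+S^0,\tag{2}$$

$$(\partial_t-\beta^j\partial_j)\,\beta^i=\alpha^2\left[\,p\,({}^{(3)}\Gamma^i+2Z^i)+(q-p)\,\partial^i\ln\sqrt\gamma-r\,\partial^i\ln\alpha\,\right]+S^i .\tag{3}$$

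Here indices are raised with the space metric $\gamma_{ij}$, and ${}^{(3)}\Gamma^i$ is its contracted Christoffel symbol. The coefficients $f,p,q>0$ and $r$, and the sources $S^\mu$, are smooth functions of $(X,g)$. The harmonic gauge is $f=p=q=r=1$. The moving-puncture gauge (1+log slicing and integrated Gamma-driver) is

$$f=2/\alpha,\qquad p=\mu\,\gamma^{1/3}/\alpha^2,\qquad q=4p/3,\qquad r=0,\tag{4}$$

with a constant $\mu>0$ and with the shift damping included in $S^i$.

Equations (2,3) can be solved for $Z_\mu$. As in [11], this turns (1) into a system for the ten metric components,

$$\mathcal P^{\mu\nu}(X,g)\,\partial_\mu\partial_\nu g=F(X,g,\partial g).\tag{5}$$

Giving $(g,\partial_tg)$ at $t=0$ is equivalent to giving $(\alpha,\beta^i,\gamma_{ij},K_{ij},\Theta,Z_i)$. We make two assumptions, for $(X,g)$ in a neighbourhood of the initial values.

**(G)** Any two of the functions $1,f,p,q$ are either identical or nowhere equal. Moreover $q\ne1$ and $q\neq f$, unless $p\equiv q\equiv r\equiv1$.

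**(V)** On the boundary, $v=-\beta^in_i/\alpha$ satisfies

$$|v|<\min(1,f,p,q).\tag{6}$$

We call $\mathcal C$ the set of distinct values among $1,f,p,q$. Note that (6) implies $v^2<c$ for every $c\in\mathcal C$.

## 2. Characteristic decomposition

Let us freeze the principal part of (5) at a point, in an orthonormal frame with $\partial_0=N$. A metric perturbation has components $h_{00}=-2a$, $h_{0i}=b_i$ and $h_{ij}$. We write

$$\Box_c=-\partial_0^2+c\,\Delta,\qquad \Box=\Box_1,\qquad (D\xi)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu .$$

The gauge conditions give

$$2Z_\mu[h]=M_\mu[h]-\Gamma_\mu[h],\qquad \Gamma_\mu[h]=\partial^\nu h_{\mu\nu}-\tfrac12\partial_\mu h^\nu{}_\nu ,\tag{7}$$

$$M_0=\Big(1-\frac1f\Big)\partial_0a,\qquad M_i=\Big(\frac1p-1\Big)\partial_0b_i+\frac12\Big(1-\frac qp\Big)\partial_ih_{jj}+\Big(\frac rp-1\Big)\partial_ia .\tag{8}$$

The linearized Ricci tensor is $\frac12(D\Gamma[h]-\Box h)$, so the frozen system reads

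$$\mathcal Ph\equiv\Box h-DM[h]=0.\tag{9}$$

We separate the gauge modes from the rest, following [15,16]. Since $\Gamma[D\xi]=\Box\xi$, we have $\mathcal PD\xi=-2DZ[D\xi]$, with

$$-2f\,Z_0[D\xi]=\Box_f\,\xi_0,\tag{10}$$

$$-2p\,Z_i[D\xi]=\Box_p\,\xi_i+(q-p)\,\partial_i\partial_j\xi_j+(r-1)\,\partial_0\partial_i\xi_0 .\tag{11}$$

For the symbols, the identity $\det(\Box I_{10}-DM)=\Box^6\det(\Box I_4-MD)$ then gives

$$\det\mathcal P=\frac{1}{fp^3}\;\Box^6\,\Box_f\,\Box_p^2\,\Box_q .\tag{12}$$

The characteristic speeds are thus $\pm\sqrt c$, for $c\in\mathcal C$. By (G), their multiplicities are constant.

Let us count the modes at a real root $k\ne0$ of $\Box_c$. For $c\neq1$ we take $h=D\xi$, where $\xi$ annihilates (10,11); note that $D$ is injective. There are two transverse vectors $\xi$ if $c=p$, and a longitudinal one if $c=q$. If $c=f$ there is one with $\xi_0\ne0$, because then $q\neq f$ and (11) can be solved for the longitudinal part.

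For $c=1$, every $h$ in the kernel of $M$ is a mode, so there are at least six. By (8), $M_0$ vanishes if $f=1$, and the transverse part of $M_i$ vanishes if $p=1$. If $q=1$, then (G) gives $p=r=1$ and all of $M_i$ vanishes.

In every case, the dimension of $\ker\mathcal P(k)$ reaches the multiplicity of the root in (12). We say that the roots are semisimple.

It follows that $\mathcal P^{-1}$ has only simple poles in $k_0$, for every real $k_i\ne0$. The remainder of the division of $(\prod_c\Box_c)\,{\rm adj}\,\mathcal P$ by $\det\mathcal P$, as polynomials in $k_0$, then vanishes for all real $k_i$, and hence identically. So $(\prod_c\Box_c)\mathcal P^{-1}$ is a polynomial matrix, and

$$\mathcal Ph=0\quad\Longrightarrow\quad\prod_{c\in\mathcal C}\Box_c\;h=0 .\tag{13}$$

## 3. Constraint-preserving boundary conditions

Let $\ell=N+n$ be the outgoing null vector. Let $\bar\nabla$ be any fixed smooth connection, with coefficients $\bar\Gamma$. We impose on $\Sigma$

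$$\ell^\nu\nabla_\nu Z_\mu+\eta\,Z_\mu=0,\tag{14}$$

$$\left[R_{A\mu B\nu}\,\ell^\mu\ell^\nu\right]^{TF}=\psi_{AB},\tag{15}$$

$$\ell^\lambda\ell^\mu\ell^\nu\,\bar\nabla_\lambda(\Gamma-\bar\Gamma)^\rho{}_{\mu\nu}=\varphi^\rho .\tag{16}$$

The damping coefficient $\eta(X)$ is smooth, and $\psi_{AB}$, $\varphi^\rho$ are the boundary data. Capital indices refer to orthonormal frames of $\partial\Omega$, and $TF$ denotes the trace-free part. The frames of the evolving metric are identified with those of a fixed metric through the symmetric square root.

The bundle of trace-free tensors has even Euler number on each component of $\partial\Omega$, so its sum with a trivial line bundle is trivial. We can therefore regard (14–16) as one equation with values in $\mathbb R^{10}$.

Condition (14) is a covariant form of the damped advection conditions of [8,9]. Condition (15) prescribes the Weyl scalar $\Psi_0$. Both are familiar from the harmonic formalism [17,18].

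The reason for (16) is that a coordinate change $\xi$ modifies the connection by $\partial_\mu\partial_\nu\xi^\rho$. Condition (16) thus acts on all four components of $\xi$ through the same scalar operator, $(\ell^\mu\partial_\mu)^3$, which commutes with the frozen gauge equations. Conditions on the lapse and shift alone would not detect static changes of the space coordinates.

Let us check constraint preservation, for a $C^3$ solution $g$. The contracted Bianchi identity, applied to (1), gives

$$\nabla^\nu\nabla_\nu Z_\mu=\text{terms linear in }Z\text{ and }\nabla Z,\tag{17}$$

with bounded coefficients. By (6), $\Sigma$ is timelike. We can write $\ell$ as a positive multiple of $e_0+e_1$, where $e_0$ is a future unit vector tangent to $\Sigma$ and $e_1$ is the outward unit normal to $\Sigma$.

We apply the scalar energy identity to each component of $Z$, with a timelike extension of $e_0$ as multiplier. By (14), the energy entering through $\Sigma$ has density

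$$\sum_\mu e_0(Z_\mu)\,e_1(Z_\mu)\le-|e_0(Z)|^2+C\,|Z|\,|e_0(Z)|\le C'|Z|^2 .$$

The trace inequality and Gronwall's lemma give

$$\|Z(t)\|_{H^1}+\|\partial_tZ(t)\|_{L^2}\le Ce^{Ct}\left(\|Z(0)\|_{H^1}+\|\partial_tZ(0)\|_{L^2}\right).\tag{18}$$

If $Z=0$ on the initial slice, then (1) gives there $N^\nu\nabla_\nu Z_\mu=-G_{\mu\nu}N^\nu$. This vanishes when the energy and momentum constraints hold. In that case (18) implies $Z\equiv0$.

## 4. Uniform stability

We now freeze the coefficients at a boundary point. A linear change of coordinates preserving the slices takes the domain to $x\le0$, with $n=\partial_x$ and $\partial_0=\partial_t+v\,\partial_x$. In this section $\ell$ also stands for the operator $\partial_0+\partial_x$, and an index $\ell$ means contraction with $\ell^\mu$. The principal part of (14–16) is

$$Bh=\left(\ell Z_\mu[h],\ \ R_{A\ell B\ell}[h]^{TF},\ \ \ell\Lambda_\mu[h]\right),\qquad \Lambda_\mu[h]=\ell h_{\ell\mu}-\tfrac12\partial_\mu h_{\ell\ell}.\tag{19}$$

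Note that $\Lambda[D\xi]=\ell^2\xi$.

We consider solutions $h(x)\,e^{st+i\omega_Ay^A}$ of (9), with ${\rm Re}\,s>0$, real $\omega$ and $|s|^2+|\omega|^2=1$, which decay as $x\to-\infty$. We will prove the uniform Kreiss–Lopatinskii condition

$$|h(0)|+|\partial_xh(0)|\le C\,|(Bh)(0)| .\tag{20}$$

The constant is independent of $(s,\omega)$, and of the frozen state within a compact set where (G) and (V) hold.

### The incoming roots

On these modes $\Box_c=(c-v^2)(\partial_x-\kappa_c)(\partial_x-\kappa_c^-)$, where

$$\kappa_c=\frac{vs+\rho_c}{c-v^2},\qquad \kappa_c^-=\frac{vs-\rho_c}{c-v^2},\qquad \rho_c=\sqrt{c\,s^2+c\,(c-v^2)|\omega|^2}.\tag{21}$$

The square root has positive real part, and it extends continuously to ${\rm Re}\,s=0$. We have ${\rm Re}\,\rho_c\ge\sqrt c\;{\rm Re}\,s$, so that

$${\rm Re}\,\kappa_c\ge\frac{{\rm Re}\,s}{\sqrt c-v},\qquad {\rm Re}\,\kappa_c^-\le-\frac{{\rm Re}\,s}{\sqrt c+v}.\tag{22}$$

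By (12), the decaying solutions form a ten-dimensional space. By (13), their components belong to

$$\mathcal V=\Big\{u(x):\ \prod_{c\in\mathcal C}(\partial_x-\kappa_c)\,u=0\Big\}.$$

This space is invariant under differentiation, and it is also defined for ${\rm Re}\,s=0$. The following properties hold for all ${\rm Re}\,s\ge0$.

**(a)** *A combination of $s$ and the $\rho_c$ with non-negative coefficients vanishes only if each term does.*

Indeed, ${\rm Re}\,\rho_c\,{\rm Im}\,\rho_c=c\,{\rm Re}\,s\,{\rm Im}\,s$. Hence $s$ and all the $\rho_c$ lie in one closed quadrant, and this persists in the limit ${\rm Re}\,s\to0$.

**(b)** *The operator $\ell$ is invertible on $\mathcal V$.*

Its eigenvalues are

$$s+(1+v)\kappa_c=\frac{(c+v)\,s+(1+v)\,\rho_c}{c-v^2}.\tag{23}$$

The coefficients are positive by (6). By (a), a zero eigenvalue would require $s=\rho_c=0$, and so $\omega=0$, against the normalization.

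**(c)** *If $u\in\mathcal V$ and $\prod_{c\in I}\Box_c\,u=0$ for some $I\subset\mathcal C$, then $\prod_{c\in I}(\partial_x-\kappa_c)\,u=0$.*

First, $\kappa_c\ne\kappa^-_{c'}$ for $c\neq c'$. Otherwise (22) would make both $s$ and $\kappa_c$ imaginary, and a non-zero real covector would lie on two different cones. The function $\prod_{c\in I}(\partial_x-\kappa_c)u$ is therefore annihilated by the two coprime polynomials $\prod_{c\in I}(\partial_x-\kappa_c^-)$ and $\prod_{c\notin I}(\partial_x-\kappa_c)$, so it vanishes.

Suppose now that (20) fails. There is then a sequence of states, frequencies and decaying solutions with $|h(0)|+|\partial_xh(0)|=1$ and $(Bh)(0)\to0$. Equation (9) is a regular second-order ordinary differential system in $x$, because $v^2\notin\mathcal C$. A subsequence therefore converges, with all its derivatives, on bounded intervals. The limit is a solution $h\neq0$ of (9) with ${\rm Re}\,s\ge0$, with components in $\mathcal V$, and with $(Bh)(0)=0$. We show in three steps that such a solution must vanish.

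### Constraint modes

The linearized Bianchi identity gives $\Box Z[h]=0$. By (c), $Z[h]$ is proportional to $e^{\kappa_1x}$. The first condition in (19) and property (b) then give $Z[h]=0$. In particular, the linearized Ricci tensor of $h$ vanishes.

### Gravitational modes

Using (b), we define

$$\xi=\ell^{-2}\Lambda[h],\qquad H=h-D\xi ,$$

so that $\Lambda_\mu[H]=0$. Contracting with $\ell^\mu$ gives $\ell H_{\ell\ell}=0$. Hence $H_{\ell\ell}=0$, and then $H_{\ell\mu}=0$. The linearized Riemann tensor is gauge invariant, so

$$R_{\mu\ell\nu\ell}[h]=-\tfrac12\,\ell^2H_{\mu\nu}.$$

By (9), $\Box h$ is pure gauge, so $\Box$ annihilates the left-hand side. Thus $\Box H=0$, and $H$ is proportional to $e^{\kappa_1x}$ by (c). The second condition in (19) gives $H_{AB}^{TF}=0$.

Since $\Box H=0$ and $H$ has zero Ricci tensor, $D\Gamma[H]=0$. Applying $\Lambda$ and (b), we get $\Gamma[H]=0$. With $\bar\ell=N-n$, this equation reads

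$$-\tfrac12\,\ell H_{\bar\ell\nu}+\partial_AH_{A\nu}-\tfrac12\,\partial_\nu H_{AA}=0 .$$

Its $\ell$ component gives $H_{AA}=0$, so that $H_{AB}=0$. The transverse components then give $H_{\bar\ell B}=0$, and the $\bar\ell$ component gives $H_{\bar\ell\bar\ell}=0$. Therefore $h=D\xi$.

### Gauge modes

Set $\chi=\ell^3\xi$. The third condition in (19) says that $\chi(0)=0$. Also $Z[D\chi]=\ell^3Z[h]=0$. By (10) and (c), $\chi_0$ is a single exponential, so it vanishes. By (11), the space part satisfies

$$\Box_p\boldsymbol\chi+(q-p)\,\nabla(\nabla\cdot\boldsymbol\chi)=0,\qquad\boldsymbol\chi(0)=0 .\tag{24}$$

If $p=q$, property (c) gives $\boldsymbol\chi=0$ at once.

If $p\ne q$, the divergence of (24) gives $\Box_q\nabla\cdot\boldsymbol\chi=0$, so that $\Box_p\Box_q\boldsymbol\chi=0$. By (c),

$$(\partial_x-\kappa_p)(\partial_x-\kappa_q)\boldsymbol\chi=0 .$$

Write $\sigma_c=s+v\kappa_c$ and $\mathbf k_c=(\kappa_c,i\omega)$. With the bilinear dot product, we have

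$$\sigma_c^2=c\,\mathbf k_c\cdot\mathbf k_c,\qquad \rho_c=c\,\kappa_c-v\,\sigma_c .$$

Note that $\mathbf k_c\neq0$, since otherwise $s=0$ and $\omega=0$. There are two cases.

*Equal roots, $\kappa_p=\kappa_q=\kappa$.* Then $\sigma=0$ and $\mathbf k\cdot\mathbf k=0$, so $\kappa\ne0$. The solution has the form $\boldsymbol\chi=\mathbf e\,x\,e^{\kappa x}$. In (24), the terms proportional to $x$ give $\mathbf k\cdot\mathbf e=0$. The remaining ones give

$$2p\,\kappa\,\mathbf e+(q-p)\,e_n\,\mathbf k=0 .$$

The normal component is $(p+q)\kappa\,e_n=0$. Hence $e_n=0$, and then $\mathbf e=0$.

*Different roots.* Now $\boldsymbol\chi=\mathbf e\,(e^{\kappa_qx}-e^{\kappa_px})$, and each exponential must solve the differential equation in (24). This means

$$\mathbf k_p\cdot\mathbf e=0,\qquad(\mathbf k_q\cdot\mathbf k_q)\,\mathbf e=(\mathbf k_q\cdot\mathbf e)\,\mathbf k_q .$$

If $\mathbf k_q\cdot\mathbf k_q$ were zero, $\kappa_q$ would be a root of $\Box_p$. This is excluded, because $\kappa_q\neq\kappa_p$ and $\kappa_q\ne\kappa_p^-$. So $\mathbf e$ is parallel to $\mathbf k_q$.

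If $\mathbf e\ne0$, we get $\kappa_p\kappa_q=|\omega|^2$, and therefore

$$\sigma_p^2=p\,\kappa_p(\kappa_p-\kappa_q),\qquad\sigma_q^2=-q\,\kappa_q(\kappa_p-\kappa_q).$$

We subtract these equations and use $\sigma_p-\sigma_q=v(\kappa_p-\kappa_q)$. The result is $v(\sigma_p+\sigma_q)=p\kappa_p+q\kappa_q$, that is,

$$\rho_p+\rho_q=0 .$$

By (a), both terms vanish. Since $p\neq q$, (21) gives $s=0$ and $\omega=0$, which is impossible. Hence $\mathbf e=0$.

In all cases $\chi=0$. By (b), $\xi=0$ and so $h=0$. This contradiction proves (20).

## 5. The non-linear problem

We will use the classical existence theorem for first-order mixed problems with smooth coefficients,

$$\partial_tU+A^i(X,U)\,\partial_iU=\mathcal F(X,U),\qquad \mathcal B(X,U)|_\Sigma=\Phi(X).\tag{25}$$

Its hypotheses, for all states near the initial one, are as follows.

1. For real $k_i\ne0$, the matrix $A^ik_i$ is diagonalizable, with real eigenvalues of constant multiplicity.
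2. The matrix $A^in_i$ is invertible on $\Sigma$.
3. For ${\rm Re}\,s>0$, the decaying modes of the frozen principal part form a space whose dimension is the number of boundary conditions. They satisfy $|U(0)|\le C\,|\partial_U\mathcal B\cdot U(0)|$ with a uniform constant.

Take smooth compatible data and an integer $m\ge4$. Then there is a unique solution $U\in H^m([0,T]\times\Omega)$ for some $T>0$. The time $T$ and the $H^m$ bound are uniform for compatible data that are close in $H^{m+1}$.

The theorem rests on Kreiss' $L^2$ estimate, extended to constant multiplicity by Métivier [19]. For the non-linear statement see [20]; a smooth explicit dependence on $X$ enters the proofs like any other coefficient. Applying the $L^2$ estimate to the difference of two solutions, and interpolating, gives continuous dependence in $H^{m-1}$.

It remains to bring (5, 14–16) to the form (25). We must do so without creating incoming modes, standing modes or Jordan blocks. For this we combine an outward-pointing evolution direction, as in [3], with an auxiliary cone separated from the others, in the spirit of [16].

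### An auxiliary cone

Choose a fixed smooth vector field $Y=\partial_t+Y^i\partial_i$ with two properties. Its speed relative to $N$ is everywhere less than $\min_c\sqrt c$, and $Y^in_i>0$ on the boundary. This is possible near the initial state because $|v|<\min_c\sqrt c$. The real covectors $k\ne0$ with $Y\cdot k=0$ are then not roots of (12).

Define a fixed Lorentzian metric $\hat g$ by

$$\hat k^2\equiv\hat g^{\mu\nu}k_\mu k_\nu=-(Y\cdot k)^2+\epsilon^2\,\delta^{ij}k_ik_j .\tag{26}$$

For small $\epsilon$, its real null covectors are not roots of (12) either. Moreover, $\Sigma$ is a spacelike future boundary for $\hat g$. Wave equations for $\hat g$, and transport equations along $Y$, therefore have solutions determined by their initial data alone.

### Prolongation

We treat each component of $g$ as a scalar, and introduce one-forms $w_\mu$ standing for $\partial_\mu g$. With

$$E=\mathcal P^{\mu\nu}(X,g)\,\partial_\mu w_\nu-F(X,g,w),$$

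we consider the system

$$\hat\nabla^\nu(\partial_\nu w_\mu-\partial_\mu w_\nu)+\partial_\mu E=0,\qquad\hat\nabla^\nu(\partial_\nu g-w_\nu)=0,\tag{27}$$

where $\partial_\mu E$ is a total derivative. This is a system $\mathcal Q^{\mu\nu}(X,u)\,\partial_\mu\partial_\nu u=F_1(X,u,\partial u)$ for the 50 unknowns $u=(g,w)$. Its symbol is $\hat k^2$ on $g$, and on $w$ it is

$$w_\mu\ \mapsto\ \hat k^2\,w_\mu+k_\mu\,(\mathcal P^{\lambda\nu}-\hat g^{\lambda\nu})\,k_\lambda w_\nu .$$

This map acts as $\mathcal P(k)$ on the subspace $w_\mu=k_\mu h$, and as $\hat k^2$ on the quotient. Hence

$$\det\mathcal Q=(\hat k^2)^{40}\det\mathcal P .$$

At a real root of $\det\mathcal P$, the kernel is $k\otimes\ker\mathcal P$. At a real root of $\hat k^2$, the rank is at most ten. So all the roots are semisimple.

### First-order form

Let $U=(u,\pi,\lambda_i)$, where $\pi$ stands for $Yu$ and $\lambda_i$ for $\partial_iu$. With the components of $\mathcal Q$ taken in the frame $(Y,\partial_i)$, we write (27) as

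$$\begin{aligned}&Yu=\pi,\qquad Y\lambda_i=\partial_i\pi-(\partial_iY^j)\lambda_j,\\&\mathcal Q^{00}\,Y\pi+2\mathcal Q^{0i}\partial_i\pi+\mathcal Q^{ij}\partial_i\lambda_j=F_2(X,U).\end{aligned}\tag{28}$$

In (14–16) we replace $\partial_\mu g$ by $w_\mu$, and $\partial_\mu\partial_\nu g$ by $\partial_{(\mu}w_{\nu)}$, expressed through $\pi$ and $\lambda_i$. The boundary conditions become algebraic in $U$. Since $\mathcal Q^{00}$ is invertible, the problem has the form (25).

The characteristic determinant of (28) is $(Y\cdot k)^{150}\det\mathcal Q$. It does not vanish on the conormal to $\Sigma$, which is hypothesis 2.

For $Y\cdot k\ne0$, the kernel of the symbol is isomorphic to that of $\mathcal Q(k)$. For $Y\cdot k=0$, it is given by $\pi=0$ and $\mathcal Q^{ij}k_i\lambda_j=0$, with $u$ arbitrary. Its dimension is then 150, because $\mathcal Q^{ij}k_ik_j=\mathcal Q(k)$ is invertible. This proves hypothesis 1.

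For hypothesis 3, take a decaying mode of the frozen principal part of (28). If ${\rm Re}\,s>0$ and ${\rm Re}\,\kappa>0$, the covector $(s,\kappa,i\omega)$ has a $\hat g$-timelike real part. So both $Y$ and the wave operator $\hat\Box$ of $\hat g$ are invertible on decaying modes.

It follows that $u=0$ and $(\pi,\lambda_i)=(Yu',\partial_iu')$, where $u'=(g',w')=Y^{-1}\pi$ solves $\mathcal Qu'=0$. From (27) we get $\hat\Box g'=0$ and $\hat\Box\,dw'=0$. Hence $g'=0$ and $w'_\mu=\partial_\mu h$, with $h=w'_t/s$ and $\mathcal Ph=0$. Conversely, every decaying solution $h$ of (9) gives such a mode.

The space of decaying modes is therefore ten-dimensional. The only non-zero entries of $U(0)$ are second derivatives of $h$, and $\partial_U\mathcal B\cdot U(0)=(Bh)(0)$. For normalized frequencies, (9) bounds these derivatives by a constant times $|h(0)|+|\partial_xh(0)|$. Hypothesis 3 now follows from (20).

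### Recovering the metric

Equation (5) determines the formal Taylor series of $g$ in $t$ from the initial data. We call the data *compatible* if this series satisfies (14–16). Differentiating the series gives a formal solution of (28), and so compatible data for (25). Let $U\in H^m$ be the corresponding solution.

The quantities $\lambda_i-\partial_iu$ obey a homogeneous transport equation along $Y$, with zero initial data, so they vanish. Thus $u\in H^{m+1}$ solves (27).

By the first equation in (27), the $\hat g$-divergence of the closed two-form $dw$ is exact. Hence $dw$ satisfies the homogeneous Hodge wave equation of $\hat g$. Its Cauchy data vanish, so $dw=0$. It follows that $dE=0$, and so $E=0$ by its initial value.

The one-form $dg-w$ is now closed and, by the second equation in (27), divergence-free. It also satisfies the Hodge wave equation with zero Cauchy data, so $w=dg$. Therefore $g\in H^{m+2}$ solves (5) and (14–16).

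Conversely, any $H^{m+2}$ solution of (5, 14–16) gives a solution of (25) with the same data, which proves uniqueness. Since $H^{m+2}\subset C^3$ in four dimensions, the estimate (18) applies. We have proved the following result.

**Theorem.** *Let smooth initial data satisfy (G) and (V), and let $\psi_{AB}$, $\varphi^\rho$ be smooth boundary data compatible with them. For every integer $m\ge4$ there is a time $T>0$ such that:*

*(i) The system (1–3), with the boundary conditions (14–16), has a unique solution $g\in H^{m+2}([0,T]\times\Omega)$.*

*(ii) The same $T$ serves for all nearby smooth compatible data, with $(g,\partial_tg)$ measured in $H^{m+3}\times H^{m+2}$ and $(\psi,\varphi)$ in $H^{m+1}$. The solution depends continuously on them in $H^{m+1}$.*

*(iii) Constraint violations obey (18). If $Z_\mu=0$ initially and the energy and momentum constraints hold there, then $Z_\mu=0$ and $R_{\mu\nu}=0$ throughout $[0,T]\times\Omega$.*

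For constraint-satisfying data, the Taylor series of $Z$ vanishes by (17), so (14) is automatically compatible. Compatibility then only fixes the Taylor series of $\psi$ and $\varphi$ at $t=0$. Every smooth vacuum data set satisfying (G) and (V) thus admits compatible boundary data. The proof is unchanged if smooth functions of $(X,g,\partial g)$ are added to (15) and (16).

For the puncture gauge (4), assumption (G) says that $1,f,p,q$ are distinct throughout $\Omega$. The coincidences $q=1$ and $q=f$ already destroy strong hyperbolicity [11]. The remaining ones are excluded only because our proof uses constant multiplicity. The theorem does not cover the punctures themselves, corners, or a shift prescribed in advance as in [8,9].

## 6. Gowdy waves with open boundaries

In this section $t$ is the Gowdy time. The evolution time is $\tau$, with $t=t_0\,e^{-\tau/\tau_0}$ as in [8]. The polarized Gowdy metric is

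$$ds^2=e^{2W}(-dt^2+dz^2)+t\,(e^Pdx^2+e^{-P}dy^2),\qquad e^{2W}=t^{-1/2}e^{Q/2},\tag{29}$$

where $P$ and $Q$ depend on $(t,z)$. We take $x,y$ periodic and $z_-\le z\le z_+$, with the walls at arbitrary positions. This slab is diffeomorphic to a domain of $\mathbb R^3$, and the change of coordinates only modifies the sources $S^i$.

The slicing is harmonic, so (2) holds with $f=1$ and $S^0=0$. The lapse is $\alpha=t\,e^W/\tau_0$, and $\sqrt\gamma=t\,e^W$. Therefore

$${}^{(3)}\Gamma^z=\partial^z\ln\sqrt\gamma=\partial^z\ln\alpha=e^{-2W}\partial_zW ,$$

and the bracket in (3) is proportional to $q-r$. So $\beta^i=0$ solves (3) without sources whenever $r=q$. Assumption (V) holds because $v=0$. Assumption (G) holds in the harmonic gauge, and also for any constants $p>0$ and $q=r>0$ with $q\ne1$.

At the walls $z=z_\pm$ we have $\ell=e^{-W}\partial_\pm$, with $\partial_\pm=-\partial_t\pm\partial_z$. This vector satisfies $\nabla_{\partial_\pm}\partial_\pm=2(\partial_\pm W)\,\partial_\pm$. For the scale factors $a_{1,2}=\sqrt t\,e^{\pm P/2}$, the curvature components are $R_{A\ell A\ell}=-a_A^{-1}\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu a_A$ (no sum). Taking for $\bar\nabla$ the flat connection of the coordinates $(t,x,y,z)$, we get

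$$\psi_{11}=-\psi_{22}=-\tfrac12\,e^{-2W}\left[\partial_\pm^2P+\partial_\pm P\;\partial_\pm(\ln t-2W)\right],\qquad\psi_{12}=0,\tag{30}$$

$$\varphi^\rho=2\,e^{-2W}(\partial_\pm^2W)\;\ell^\rho .\tag{31}$$

With these boundary data and Gowdy initial data, the uniqueness statement applies starting from every slice, so the solution is (29) for all $\tau\ge0$. Small compatible perturbations of the data on any slice, with no symmetry, give nearby solutions for a short time. The test-bed of [8] thus extends to all ten boundary conditions at once, with several gauge speeds and without reflecting walls, for a continuum problem that is well posed.
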